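\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algo}{Procedure}[section]

\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bPhi}{\overline\Phi}

\title{Simultaneous directional inference without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Directional closed testing (DCT) turns $n$ two-sided $p$-values into lower confidence bounds on the numbers of positive and negative parameters, simultaneously over all subsets. Heller and Solari proved its validity for independent $p$-values and left dependence as an open problem. We remove the independence assumption in two models: $z$- or $t$-statistics with an arbitrary unknown correlation matrix, and sign tests computed from i.i.d.\ vectors with an arbitrary joint distribution. In both, DCT is valid for every $n$ and at every level with any monotone symmetric combining function that is valid under arbitrary dependence and is not weakened by repeating its input. Examples are averages of $e$-values and scaled quantiles and means of $p$-values. The combining functions of Bonferroni, R\"uger and Hommel are covered once each $p$-value $x$ is replaced by $x/(1-x)$. A version for independent blocks contains the unconditional guarantee of Heller and Solari. Instead of conditioning on the observed signs, the proofs continue the sample indefinitely and collect the estimates that will still pass through zero.
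\end{abstract}

\section{Introduction}

Suppose that $n$ real parameters $\theta=(\theta_1,\ldots,\theta_n)$ have been estimated from the same data, and that we wish to learn their signs. For $\cI\subseteq[n]=\{1,\ldots,n\}$, let $n^+(\cI)$ and $n^-(\cI)$ count the indices $i\in\cI$ with $\theta_i>0$ and with $\theta_i<0$. \citet{HS} asked for data-dependent bounds $\ell_\alpha^+$ and $\ell_\alpha^-$ such that
\begin{equation}\label{eq-goal}
\mP_\theta\Big(n^+(\cI)\ge\ell^+_\alpha(\cI),\ \ n^-(\cI)\ge\ell^-_\alpha(\cI)\ \text{ for all }\cI\Big)\ge1-\alpha .
\end{equation}
Their procedure, directional closed testing (DCT), selects one of $H_i^-:\theta_i\le0$ and $H_i^+:\theta_i\ge0$ according to the observed sign, and runs a closed test on the selected hypotheses with the two-sided $p$-values. Their main result gives \eqref{eq-goal} when the $p$-values are independent and remain valid given their signs.

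Independence excludes endpoints measured on the same subjects, most regression coefficients, and comparisons with a common control. Heller and Solari list the treatment of dependent $p$-values as an open problem. For a fixed family of hypotheses it would be enough to choose local tests that are valid under arbitrary dependence. For DCT this is not enough, because the set of true selected hypotheses is random and carries information about the $p$-values. In \S\,\ref{sec-limits} we give a multivariate normal example in which such local tests lead to an error with probability close to one.

\subsection{Earlier results on directional errors under dependence}

Under independence and conditions on the marginal distributions, directional familywise error control was proved for Holm's procedure by \citet{Sha}, and for a large class of closed tests by \citet{Fin}. Finner also treats conditionally independent $t$-statistics. \citet[\S\,3.1]{HS} obtain \eqref{eq-goal} for the closed $F$-test in that setting, where the numerators are still independent. \citet{GR} give stepwise procedures for certain dependence structures, and \citet{GGR} study fixed testing sequences. \citet{EPG} consider tests that discard large one-sided $p$-values, and show that these can fail under negative correlation.

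Under unrestricted dependence, the usual solutions avoid selection. One can test all $2n$ one-sided hypotheses \citep{BHHS}, or test each of the $2^n$ orthants with unconditional $p$-values \citep[\S\,4.1 and \S\,C]{HS}. Every decision then pays for a multiplicity of at least $n$, however many signs are already clear. For the directional false discovery rate, \citet{XWR} handle arbitrary dependence with $e$-values, but that criterion does not give \eqref{eq-goal}. We know of no published proof of \eqref{eq-goal} for DCT with an unrestricted correlation matrix.

\subsection{Overview of the results}

We work with normal or Student statistics with arbitrary correlations, and with sign statistics with arbitrary dependence between coordinates. Theorem \ref{thm-main} shows that DCT, with no change to the procedure or its level, satisfies \eqref{eq-goal} for a broad class of combining functions. Theorem \ref{thm-blocks} joins this with the independent case. Theorem \ref{thm-nested} treats combining functions whose constants grow with the number of $p$-values. Table \ref{tab-overview} compares the assumptions.

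\begin{table}[ht]
\caption{\label{tab-overview}Settings in which DCT satisfies \eqref{eq-goal}, for all $n$ and $\alpha$.}
\centering\small
\begin{tabular}{p{3cm}p{5.6cm}p{6cm}}
\hline
Result & Test statistics & Combining function\\
\hline
Heller and Solari & independent, conditionally valid & valid under independence\\
Theorem \ref{thm-main} & $z$ or $t$ with any correlations; sign tests with any dependence & $e$-value averages, scaled quantiles and means\\
Theorem \ref{thm-blocks} & independent blocks of either kind & as in the second row within blocks, as in the first row across blocks\\
Theorem \ref{thm-nested} & as in Theorem \ref{thm-main} & Bonferroni, R\"uger or Hommel, applied to $x/(1-x)$\\
\hline
\end{tabular}
\end{table}

All three theorems rest on Lemma \ref{lem-entry}, which enlarges the set of true selected hypotheses to a random set whose $p$-values can be controlled. Its ingredients are classical: the strong Markov property, exchangeability, and monotone likelihood ratios. The combining functions are also known, and we use the theory of \citet{VWW} for them.

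We fix notation in \S\,\ref{sec-background} and state the results in \S\,\ref{sec-main} and \S\,\ref{sec-size}. Two applications follow in \S\,\ref{sec-app}, and \S\,\ref{sec-disc} says what remains open. The proofs are in Appendix \ref{sec-proofs}.

\section{Background on directional closed testing}\label{sec-background}

\paragraph{The selected hypotheses.}
Let $T_i$ be a statistic for $\theta_i$ whose null distribution is symmetric about zero. Let $p_i$ and $q_i$ be the $p$-values for $H_i^-$ and $H_i^+$, and let $x_i=\min(1,2p_i,2q_i)$ be the two-sided $p$-value. A $p$-value $x$ is \emph{valid} if $\mP(x\le v)\le v$ for all $v\in[0,1]$. Put $\cS^-=\{i:T_i\ge0\}$ and $\cS^+=\{i:T_i<0\}$. The hypothesis $H_i^-$ is selected for $i\in\cS^-$, and $H_i^+$ for $i\in\cS^+$. The true selected hypotheses have indices
\[
\cT=\{i\in\cS^-:\theta_i\le0\}\cup\{i\in\cS^+:\theta_i\ge0\}\subseteq\{i:\theta_iT_i\le0\}.
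\]

\paragraph{The procedure and its bounds.}
A combining function $f$ maps each finite nonempty list of numbers in $[0,1]$ to $[0,1]$. We write $x_\cI=(x_i:i\in\cI)$.

\begin{algo}[DCT; \citealp{HS}]\label{proc-dct}\mbox{}
\begin{description}
\item[Step 1] Select the $n$ one-sided hypotheses as above.
\item[Step 2] Use the local tests $\phi_\cI=\one\{f(x_\cI)\le\alpha\}$, with $\phi_\emptyset=0$, and put
\[
\ell_\alpha(\cI)=\min\{|\cI\setminus\cV|:\cV\subseteq[n],\ \phi_\cV=0\}.
\]
Report $\ell^+_\alpha(\cI)=\ell_\alpha(\cI\cap\cS^-)$ and $\ell^-_\alpha(\cI)=\ell_\alpha(\cI\cap\cS^+)$.
\end{description}
\end{algo}

Here $\ell_\alpha$ is the closed testing bound of \citet{GS}, in the form given by \citet{GHS}. We also speak of DCT when other local tests are used in Step 2. Our theorems give
\begin{equation}\label{eq-joint}
\mP_\theta\big(|\cI\setminus\cT|\ge\ell_\alpha(\cI)\text{ for all }\cI\big)\ge1-\alpha .
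\end{equation}
This implies \eqref{eq-goal}, since $\theta_i>0$ on $\cS^-\setminus\cT$ and $\theta_i<0$ on $\cS^+\setminus\cT$. Taking singletons for $\cI$ gives directional familywise error control. By the definition of $\ell_\alpha$,
\begin{equation}\label{eq-superset}
\text{the event in \eqref{eq-joint} occurs whenever $\phi_\cJ=0$ for some $\cJ\supseteq\cT$.}
\end{equation}

\paragraph{The independent case.}
Heller and Solari consider continuous statistics and the following conditions.
\begin{description}
\item[(A0)] $f$ is nondecreasing in each argument and invariant under permutations.
\item[(A1)] Under $H_i^-$, $2p_i$ is valid given $p_i\le1/2$. Under $H_i^+$, $2q_i$ is valid given $p_i>1/2$.
\item[(A2)] $p_1,\ldots,p_n$ are independent.
\end{description}
For $f$ valid under independence, their Proposition 3.1 gives $\mP_\theta(\phi_\cT=1\mid\cS^-)\le\alpha$. Then \eqref{eq-joint} follows from \eqref{eq-superset} with $\cJ=\cT$.

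\paragraph{Combining dependent $p$-values.}
We shall use two further conditions.
\begin{description}
\item[(B1)] $f(x_1,\ldots,x_k)$ is valid whenever $x_1,\ldots,x_k$ are valid, for every $k$ and every joint distribution.
\item[(B2)] If the list $y$ consists of several copies of the whole list $x$, then $f(y)\le f(x)$.
\end{description}
Condition (B2) holds with equality when $f$ depends only on the empirical distribution of its arguments. The following functions, truncated at one, satisfy (A0), (B1) and (B2):
\begin{itemize}
\item the scaled quantiles $\gamma^{-1}x_{(\lceil\gamma k\rceil)}$ for $0<\gamma\le1$, such as twice the median \citep{Rug};
\item the scaled means $(1+r)^{1/r}(k^{-1}\sum_ix_i^r)^{1/r}$ for $r>-1$ \citep{VW20}, where $r=0$ gives $e$ times the geometric mean, the counterpart of Fisher's method;
\item the reciprocal $e$-value averages $\{k^{-1}\sum_ig(x_i)\}^{-1}$, where $g\ge0$ is nonincreasing and $\int_0^1g\le1$ \citep{VW21}.
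\end{itemize}
Every $f$ satisfying (A0) and (B1) is at least as large as $f_{\rm Simes}(x_1,\ldots,x_k)=\min_rkx_{(r)}/r$ \citep[Theorem 3.1]{VWW}.

\section{Directional closed testing under unknown dependence}\label{sec-main}

We replace (A1)--(A2) by either of the following models.
\begin{description}
\item[(M1)] $T_i=Y_i/\hat\sigma_i$, where $Y\sim N(\theta,\Sigma)$ and $\Sigma$ is any positive semidefinite matrix with diagonal entries $\sigma_i^2>0$. The vector $(\hat\sigma_1,\ldots,\hat\sigma_n)$ is independent of $Y$. Either $\hat\sigma_i=\sigma_i$ for all $i$, or $\nu\hat\sigma_i^2/\sigma_i^2\sim\chi^2_\nu$ for all $i$. The $p$-values are those of the $z$-test or the $t_\nu$-test.
\item[(M2)] $(T_1,\ldots,T_n)=\xi_1+\cdots+\xi_m$, where $\xi_1,\ldots,\xi_m$ are i.i.d.\ vectors in $\{-1,1\}^n$ with mean $\theta$. The $p$-values are those of the exact sign test.
\end{description}
In (M1) the variance estimates may have any joint distribution. So it includes arbitrary contrasts in a normal linear model with a pooled variance, and also separate $t$-tests on the coordinates of a multivariate normal sample. Model (M2) applies to any i.i.d.\ sample of vectors $D\in\mathbb R^n$: take the signs of the coordinates, giving zeros a random sign, so that $\theta_i=\mP(D_i>0)-\mP(D_i<0)$.

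\begin{theorem}\label{thm-main}
Assume (M1) or (M2), and let $f$ satisfy (A0), (B1) and (B2). Then Procedure \ref{proc-dct} satisfies \eqref{eq-joint}, and hence \eqref{eq-goal}, for every $n$, every $\theta$ and every $\alpha\in(0,1)$.
\end{theorem}

The bound is attained in (M1), for instance by $f=\max$ when $\theta=0$ and all the statistics coincide. The procedure uses no information about the dependence. Since it is unchanged, the computational shortcuts available under (A0) still apply.

\subsection{A random superset of the true selected hypotheses}

Imagine that sampling goes on forever. An estimate that now has the wrong sign must pass through zero before it settles near its parameter. Let $\cJ$ consist of the zero parameters and of all parameters whose estimate will be zero at the present or some larger sample size. Then $\cJ\supseteq\cT$. The set $\cJ$ is unobservable, which is no obstacle to using \eqref{eq-superset}.

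Now let the sample size decrease from infinity to its actual value. Indices enter $\cJ$ one at a time. When an index enters, its estimate is exactly zero, and the noise still to come follows the same rule for every coordinate. Hence its final $p$-value is stochastically at least as large as each of those already in $\cJ$. This compares only marginal conditional distributions, so the dependence between coordinates plays no part.

\begin{lemma}\label{lem-entry}
Assume (M1) or (M2). The data can be realized on a probability space that also carries a random ordered set $\cJ=\{i_1,\ldots,i_K\}$ of size $K\ge0$, variables $\tilde x_i\in[0,x_i]$, and $\sigma$-fields $\mathcal F_1,\ldots,\mathcal F_n$, with the following properties. Almost surely $\cJ\supseteq\cT$. For each $k$, the event $\{K\ge k\}$ belongs to $\mathcal F_k$. On this event $i_1,\ldots,i_k$ are $\mathcal F_k$-measurable, and the conditional distribution functions
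\[
G_{k,j}(v)=\mP(\tilde x_{i_j}\le v\mid\mathcal F_k),\qquad j\le k,
\]
are continuous, vanish at zero, and satisfy:
\begin{enumerate}
\item[(a)] $G_{k,k}$ is convex on $[0,1]$;
\item[(b)] $\{G_{k,j}(v)-G_{k,k}(v)\}/(1-v)$ is nondecreasing on $[0,1)$.
\end{enumerate}
In particular, $G_{k,k}(v)\le\min\{v,G_{k,j}(v)\}$.
\end{lemma}

It follows that the $p$-value of a uniformly chosen member of $\cJ$ is valid.

\begin{proposition}\label{prop-average}
In the setting of Lemma \ref{lem-entry}, for every $v\in[0,1]$,
\begin{equation}\label{eq-average}
\mE\Big[\frac{|\{i\in\cJ:x_i\le v\}|}{K};\ K\ge1\Big]\le v\,\mP(K\ge1).
\end{equation}
If $f$ satisfies (A0), (B1) and (B2), then $f(x_\cJ)$ is valid conditionally on $\cJ\ne\emptyset$.
\end{proposition}

\subsection{Independent blocks}

Where independence is available, it can still be exploited. Suppose that $[n]$ is split into known blocks $\mathcal B_1,\ldots,\mathcal B_B$ whose data are mutually independent. Each block is of one of two kinds. Either it follows (M1) or (M2), and has a combining function $f_b$ satisfying (A0), (B1) and (B2); or it is a single continuous statistic satisfying (A1), and $f_b(x)=x$.

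\begin{theorem}\label{thm-blocks}
Let $F$ be a combining function that is valid for independent valid $p$-values, such as Fisher's or Simes'. Then DCT with the local tests
\[
\phi_\cI=\one\Big\{F\big(f_b(x_{\cI\cap\mathcal B_b}):\ \cI\cap\mathcal B_b\neq\emptyset\big)\le\alpha\Big\}
\]
satisfies \eqref{eq-joint} and \eqref{eq-goal}.
\end{theorem}

With $n$ blocks of the second kind, this is the unconditional guarantee of Heller and Solari. A new case is a meta-analysis in which every study reports several dependent endpoints.

\subsection{Limits of the result}\label{sec-limits}

Theorem \ref{thm-main} needs a joint model and not just the marginal distributions. It also fails for general asymmetric local tests, and it does not hold conditionally on the signs.

\begin{proposition}\label{prop-limits}
Fix $\alpha\in(0,1)$, and call the complement of the event in \eqref{eq-goal} an error.
\begin{enumerate}
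\item[(i)] Let $f$ satisfy (A0) and (B2), with $f(x_0)\le\alpha$ for some $x_0\in(0,1)$. If we assume only that $T_i\sim N(\theta_i,1)$ for each $i$, the error probability of DCT can be arbitrarily close to one.
\item[(ii)] Under (M1), the error probability can be arbitrarily close to one with monotone local tests that are valid under arbitrary dependence but are not symmetric.
\item[(iii)] Under the assumptions of Theorem \ref{thm-main}, the error probability given the observed signs can equal one.
\end{enumerate}
\end{proposition}

\section{Combining functions with size-dependent constants}\label{sec-size}

\subsection{The Bonferroni, R\"uger and Hommel functions}

Functions such as Bonferroni's $kx_{(1)}$ violate (B2). To include them, we write the local test for $k$ $p$-values as $\sum_ih_k(x_i)\ge1$. For fixed $k$, every function that is admissible among the homogeneous ones satisfying (A0) and (B1) has a rejection region of this form \citep[Theorem 5.2]{VWW}. What we need in addition is a link between consecutive sizes.

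Let $h_1,\ldots,h_n:[0,\infty]\to[0,1]$ be nonincreasing and left-continuous, with $h_k(v)=0$ for $v>\alpha$. In particular $\int h_1\le\alpha$. Assume that, for $k<n$:
\begin{description}
\item[(C1)] $h_{k+1}\le h_k$;
\item[(C2)] $(k+1)\int_v^\infty h_{k+1}\le k\int_v^\infty h_k$ for every $v\ge0$.
\end{description}
Thus, in a larger intersection, each $p$-value counts for no more, and the error budget can move only towards smaller $p$-values.

\begin{theorem}\label{thm-nested}
Assume (M1) or (M2), together with (C1) and (C2). Then DCT with the local tests
\begin{equation}\label{eq-odds}
\phi_\cI=\one\Big\{\sum_{i\in\cI}h_{|\cI|}\Big(\frac{x_i}{1-x_i}\Big)\ge1\Big\}
\end{equation}
satisfies \eqref{eq-joint} and \eqref{eq-goal}. If $x_i$ is used in place of $x_i/(1-x_i)$, they hold with $1-\alpha/(1-\alpha)$ on the right. Both statements remain true for local tests with smaller rejection regions.
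\end{theorem}

\begin{proposition}\label{prop-examples}
Let $c_k=1+1/2+\cdots+1/k$, and let $r\ge1$ be a fixed integer. Each of the following families satisfies (C1) and (C2):
\[
h_k(v)=\frac{\one\{v\le(r\wedge k)\alpha/k\}}{r\wedge k},
\qquad
h_k(v)=\frac{\one\{v\le\alpha/c_k\}}{\max(1,\lceil kc_kv/\alpha\rceil)}.
\]
\end{proposition}

The first family gives R\"uger's test, and Bonferroni's test when $r=1$. The second gives the grid harmonic test of \citet{VWW}. It rejects whenever the test of \citet{Hom} does: if $x_{(j)}\le j\alpha/(kc_k)$, then $j$ terms of the sum are at least $1/j$. So \eqref{eq-goal} holds in both models when an intersection of size $k$ is rejected if
\[
x_{(j)}\le\frac{j\alpha}{kc_k+j\alpha}\quad\text{for some }j\le k .
\]
For Bonferroni's test the cut-off becomes $\alpha/(k+\alpha)$. Constants of this form appear in \citet{GR}.

\subsection{The Simes function}

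Let $C=1+\log n$ and $g(x)=\min\{n/\alpha,1/(Cx)\}\one\{x\le\alpha/C\}$, so that $\int_0^1g=1$. If $x_{(j)}\le j\alpha/(kC)$ with $j\le k\le n$, then $j$ of the values $g(x_i)$ are at least $k/(j\alpha)$, and the average of all $k$ values is at least $1/\alpha$. By Theorem \ref{thm-main}, DCT with Simes tests at level $\alpha/(1+\log n)$ therefore satisfies \eqref{eq-goal} in both models. With nonnegative correlations, no correction is needed to first order in $\alpha$, uniformly in $n$.

\begin{proposition}\label{prop-simes}
Consider (M1) with known variances and nonnegative correlations. Let $\varepsilon(\alpha)$ be the supremum over $n$, $\theta$ and $\Sigma$ of the probability that the event in \eqref{eq-goal} fails, for DCT with $f_{\rm Simes}$ at level $\alpha$. Then $\varepsilon(\alpha)/\alpha\to1$ as $\alpha\to0$. The bound $\varepsilon(\alpha)$ also holds for every $f$ satisfying (A0) and (B1).
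\end{proposition}

\section{Applications}\label{sec-app}

\subsection{Many endpoints on few subjects}

Consider a hypothetical study with $m=12$ subjects and $n=100$ endpoints of unknown dependence. Suppose that on every endpoint exactly $11$ subjects change in the same direction. Then $x_i=26/4096$ for all $i$, and $e$ times the geometric mean of any subset is below $0.018$. By Theorem \ref{thm-main}, DCT determines all $100$ signs with $95\%$ simultaneous confidence.

Holm's procedure rejects nothing here, whether it is run on the one-sided or on the two-sided $p$-values. Orthant tests with unconditional $p$-values determine no sign either, for any $f$ satisfying (A0) and (B1). Indeed, an orthant that disagrees with the data in one coordinate has one $p$-value equal to $13/4096$ and $99$ equal to $4095/4096$, so $f\ge f_{\rm Simes}>0.31$. The gain comes from not paying for signs that are already established, and should not be expected when effects are sparse.

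\subsection{The directional false discovery rate}

Let $g\ge0$ be nonincreasing with $\int_0^1g\le1$, and put $E_\cV=|\cV|^{-1}\sum_{i\in\cV}g(x_i)$, with $E_\emptyset=0$. The $e$-closure principle of \citet{Xu} allows the analyst to report any set $\mathcal R$ such that $|\mathcal R\cap\cV|\le\alpha|\mathcal R|E_\cV$ for all $\cV$. By \eqref{eq-average}, $\mE(E_\cJ)\le1$. Since $\cT\subseteq\cJ$, any such data-dependent $\mathcal R$ satisfies
\[
\mE\Big[\frac{|\mathcal R\cap\cT|}{\max(1,|\mathcal R|)}\Big]\le\alpha\,\mE(E_\cJ)\le\alpha .
\]
So, under (M1) or (M2), the observed signs can be attached to these discoveries at no cost.

\section{Concluding remarks}\label{sec-disc}

The most general statement one could hope for in our two models is that (A0) and (B1) alone imply \eqref{eq-goal}. We have neither proved nor refuted it. Our exact results need some consistency between the tests of different sizes, namely (B2) or (C1)--(C2), and the second needs the correction $x/(1-x)$. Without consistency, comparison with the Simes function gives the error bound $(1+\log n)\alpha$, and $(1+o(1))\alpha$ in the setting of Proposition \ref{prop-simes}.

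For the uncorrected Simes function, \eqref{eq-joint} at $\theta=0$ is the Simes inequality for two-sided tests. For normal statistics with arbitrary correlations this is itself unresolved; see \citet{Zha} for recent progress.

Our results also do not extend the adaptive partitioning procedure of Heller and Solari. That procedure rests on the test of one specific selected set, whereas our argument needs the freedom in \eqref{eq-superset} to pass to a superset.

\appendix
\section{Proofs}\label{sec-proofs}

\subsection{Proof of Lemma \ref{lem-entry}}
\begin{proof}
\emph{Reduction to likelihood ratios.}
In (M1) let $\tilde x_i=x_i$. In (M2), when $|T_i|=u$, let
\[
\tilde x_i=\mP(|T^0|>u)+U_i\,\mP(|T^0|=u)\le x_i,
\]
where $T^0$ has the null distribution and the $U_i$ are uniform on $(0,1)$, independent of everything else. In both models, the density of $\tilde x_i$ at $v$ is the likelihood ratio of the law of $|T_i|$ to the law of $|T^0|$, evaluated at the value $u$ that corresponds to $v$. Larger $v$ corresponds to smaller $u$. We shall show that, conditionally on $\mathcal F_k$ and on the event $\{K\ge k\}$:
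\begin{enumerate}
\item[(L1)] the likelihood ratio of $|T_{i_k}|$ to $|T^0|$ is nonincreasing in $u$;
\item[(L2)] for $j<k$, the likelihood ratio of $|T_{i_j}|$ to $|T_{i_k}|$ is nondecreasing in $u$ on the support of $|T_{i_k}|$.
\end{enumerate}

These suffice. Write $d_j$ for the density of $G_{k,j}$. By (L1), $d_k$ is nondecreasing. This gives (a), and shows that $\{d_k>0\}$ is an interval with endpoints $v_0$ and $1$. Put $\rho=(1-G_{k,j})/(1-G_{k,k})$ on $[0,1)$. For $v\le v_0$ we have $\rho(v)=1-G_{k,j}(v)$. For $v\ge v_0$, $\rho(v)$ is the $d_k$-weighted average over $(v,1)$ of the function $d_j/d_k$, which is nonincreasing by (L2). So $\rho$ is nonincreasing, and $\rho(0)=1$. Finally,
\[
\frac{G_{k,j}(v)-G_{k,k}(v)}{1-v}=\{1-\rho(v)\}\,\frac{1-G_{k,k}(v)}{1-v}.
\]
Both factors are nonnegative and nondecreasing, the second by convexity. This gives (b).

\medskip\noindent
\emph{Model (M1).}
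Rescale so that all $\sigma_i=1$. Let $W$ be a Brownian motion with covariance $\Sigma$, started at zero and independent of the $\hat\sigma_i$. Put $Y(t)=\theta+W(t)$ and $Y=Y(1)$. Thus $Y(t)$ plays the role of the estimate from a sample $1/t$ times as large. Define
\[
\tau_i=\inf\{t\ge0:Y_i(t)=0\},\qquad\cJ=\{i:\tau_i<1\},
\]
and order $\cJ$ by increasing $\tau_i$, breaking ties by index. The paths are continuous and $Y_i(1)\ne0$ almost surely, so $\theta_iT_i\le0$ implies $\tau_i<1$. Hence $\cT\subseteq\cJ$.

Let $\tau$ be the minimum of $1$ and the $k$th smallest $\tau_i$. This is a stopping time of $W$; let $\mathcal F_k$ be its $\sigma$-field. It contains $\{K\ge k\}=\{\tau<1\}$, and on that event it determines $i_1,\ldots,i_k$. Put $s=1-\tau\in(0,1]$. By the strong Markov property, given $\mathcal F_k$, each $Y_i$ is $N(Y_i(\tau),s)$ and is independent of $\hat\sigma_i$, whose law is unchanged. Moreover $Y_{i_k}(\tau)=0$.

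So $|T_{i_k}|$ is conditionally distributed as $\sqrt s\,|T^0|$. Its likelihood ratio to $|T^0|$ is
\[
s^{-1/2}\Big(\frac{\nu+u^2}{\nu+u^2/s}\Big)^{(\nu+1)/2},
\quad\text{or}\quad s^{-1/2}e^{-u^2(1/s-1)/2}\ \text{ for known variances}.
\]
Both are nonincreasing in $u\ge0$, which is (L1). For every $i$, $T_i^2/s$ is conditionally noncentral $F_{1,\nu}$, or noncentral $\chi^2_1$, with noncentrality $Y_i(\tau)^2/s$; for $i=i_k$ it is central. By the Poisson mixture representation, the ratio of the noncentral to the central density at $y$ is a power series with nonnegative coefficients in $y/(\nu+y)$, or in $y$, respectively. This is (L2).

\medskip\noindent
\emph{Model (M2).}
Extend the sample to an infinite i.i.d.\ sequence and put $S(N)=\xi_1+\cdots+\xi_N$, so that $T_i=S_i(m)$. If $\theta_i=0$, let $L_i=\infty$. Otherwise let $L_i$ be the last $N\ge m$ with $S_i(N)=0$, and $L_i=0$ if there is none; this is finite by the strong law of large numbers. Let $\cJ=\{i:L_i\ge m\}$, ordered by decreasing $L_i$, with ties broken by index. If $\theta_i\ne0$ and $\theta_iT_i\le0$, then $S_i$ visits zero at some time $N\ge m$, because it moves by unit steps and $\theta_iS_i(N)\to\infty$. Hence $\cT\subseteq\cJ$ almost surely.

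Let $n^0$ be the number of zero parameters. For $k\le n^0$, take $\mathcal F_k$ trivial. Then $T_{i_1},\ldots,T_{i_k}$ all have the null law, and (L1) and (L2) hold.

For $k>n^0$, let $N_k$ be the maximum of $m$ and the $k$th largest $L_i$. Let $\mathcal F_k$ be generated by $N_k$ and $(S(N):N\ge N_k)$. It determines whether $K\ge k$, and if so it determines $i_1,\ldots,i_k$. The event $\{N_k=N\}$ belongs to $\mathcal G_N=\sigma(S(N),S(N+1),\ldots)$. On this event, conditioning on $\mathcal F_k$ is therefore the same as conditioning on $\mathcal G_N$.

Given $\mathcal G_N$, the vectors $\xi_1,\ldots,\xi_N$ are exchangeable. So their $i$th coordinates are uniformly distributed over the sign sequences with sum $z=S_i(N)$. Let $b_l$ be the probability mass function of a simple symmetric random walk after $l$ steps, and put $l=N-m$. Then
\[
\mP(T_i=u\mid\mathcal G_N)=b_m(u)\,b_l(z-u)/b_N(z),
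\]
and the likelihood ratio of $|T_i|$ to $|T^0|$ at $u\ge0$ is
\begin{equation}\label{eq-lr}
\{b_l(u+z)+b_l(u-z)\}/\{2b_N(z)\}.
\end{equation}

On $\{K\ge k,\ N_k=N\}$ we have $S_{i_k}(N)=0$. Hence $N$ and all the $S_i(N)$ are even, and the possible values $u$ have the parity of $l$. For $i=i_k$, \eqref{eq-lr} is proportional to $b_l(u)$, which gives (L1). For another $i$, write $|z|=2r$, and put $w=(l+u)/2$ for $0\le u\le l$. The ratio in (L2) is proportional to $\psi(w)+\psi(l-w)$, where
\[
\psi(w)=\binom l{w+r}\Big/\binom lw=\prod_{a=1}^r\Big(\frac{l+1}{w+a}-1\Big)_+ .
\]
Each factor is nonnegative, nonincreasing and convex in $w\in[0,l]$, so the product is convex. Thus $\psi(w)+\psi(l-w)$ is convex and symmetric about $l/2$, and so it is nondecreasing for $w\ge l/2$. This is (L2).
\end{proof}

\subsection{Proof of Proposition \ref{prop-average}}
\begin{proof}
On $\{K\ge k\}$ put $A_k=k^{-1}\sum_{j\le k}\one\{\tilde x_{i_j}\le v\}$. By Lemma \ref{lem-entry}, on $\{K\ge1\}$ we have $\mE(A_1\mid\mathcal F_1)=G_{1,1}(v)\le v$. For $k\ge2$, on $\{K\ge k\}$,
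\[
\mE(A_k-A_{k-1}\mid\mathcal F_k)=\frac1{k(k-1)}\sum_{j<k}\{G_{k,k}(v)-G_{k,j}(v)\}\le0 .
\]
Since $\{K\ge k\}\in\mathcal F_k$,
\begin{equation}\label{eq-telescope}
\mE(A_K;K\ge1)=\mE(A_1;K\ge1)+\sum_{k=2}^n\mE(A_k-A_{k-1};K\ge k)\le v\,\mP(K\ge1).
\end{equation}
As $\tilde x_i\le x_i$, this proves \eqref{eq-average}.

For the second claim we use a random permutation, as in the proof of Theorem 3.1 of \citet{VWW}. Suppose that $\mP(K\ge1)>0$, and condition on $K\ge1$. Repeat the list $x_\cJ$ exactly $n!/K$ times, and apply an independent uniformly random permutation. This gives a list $y$ of the fixed length $n!$. By \eqref{eq-average}, each entry of $y$ is a valid $p$-value, so $f(y)$ is valid by (B1). By symmetry and (B2), $f(y)\le f(x_\cJ)$. Hence $f(x_\cJ)$ is valid.
\end{proof}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-blocks}}
\begin{proof}
By Proposition \ref{prop-average}, $\mP(\phi_\cJ=1)\le\alpha\,\mP(K\ge1)\le\alpha$. Since $\cJ\supseteq\cT$, Theorem \ref{thm-main} follows from \eqref{eq-superset}.

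For Theorem \ref{thm-blocks}, construct $\cJ_b\subseteq\mathcal B_b$ by Lemma \ref{lem-entry} in each block of the first kind, independently across blocks. In a block of the second kind, put $\cJ_b=\cT\cap\mathcal B_b$. In both cases $f_b(x_{\cJ_b})$ is valid given $\cJ_b\ne\emptyset$, by Proposition \ref{prop-average} or by (A1).

Now condition on the set $\{b:\cJ_b\neq\emptyset\}$. Each value of this set specifies one event per block, so the blocks remain independent. The variables $f_b(x_{\cJ_b})$ with $\cJ_b\ne\emptyset$ are then independent and valid. Thus $\cJ=\bigcup_b\cJ_b$ satisfies $\mP(\phi_\cJ=1)\le\alpha$. It contains $\cT$, so \eqref{eq-superset} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop-limits}}
\begin{proof}
Write $\bPhi=1-\Phi$ for the standard normal tail. In all three examples $n^-([n])=0$.

(i) By (A0) and (B2), $f(x_\cI)\le\alpha$ whenever all $x_i\le x_0$. Let $2\bPhi(z)=x_0$, let all $\theta_i=t>0$, and put $\pi=\mP(|N(t,1)|\ge z)$. With probability $\pi$, draw the $T_i$ independently from $N(t,1)$ conditioned on $|T_i|\ge z$. Otherwise draw them conditioned on $|T_i|<z$. Each $T_i$ is then $N(t,1)$. In the first case every nonempty intersection is rejected, so there is an error as soon as some $T_i<0$. The error probability therefore has lower limit at least $\pi$ as $n\to\infty$, and $\pi\to1$ as $t\to\infty$.

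(ii) Let $n=2r$, and define $t$ by $\bPhi(t/2)=\alpha/4$. Put $T_{2j-1}=Z_j$ and $T_{2j}=t+Z_j$, with $Z_1,\ldots,Z_r$ independent standard normal. If $\cI$ contains a pair $\{2j-1,2j\}$, let $\phi_\cI$ be Bonferroni's test on the two $p$-values of the first such pair. Otherwise let it be Bonferroni's test on $x_\cI$. These tests are monotone and valid under arbitrary dependence. Since $\max(|Z_j|,|t+Z_j|)\ge t/2$, every set containing a pair is rejected. If $Z_j<-t$, the $j$th pair lies in $\cS^+$, and so $\ell^-_\alpha(\{2j-1,2j\})\ge1$. The error probability is at least $1-\Phi(t)^r$, which tends to one as $r\to\infty$.

(iii) Take $r=1$ in the model of (ii), and $f(x_1,\ldots,x_k)=\min(1,2x_{(\lceil k/2\rceil)})$. If both statistics are negative, then $Z_1<-t$ and $x_1\le\alpha/2$. Both $\{1\}$ and $\{1,2\}$ are then rejected, so $\ell_\alpha^-(\{1\})=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-nested}}
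\begin{proof}
Let $\cJ$ be as in Lemma \ref{lem-entry}. We show that the tests \eqref{eq-odds} satisfy
\begin{equation}\label{eq-h1}
\mP(\phi_\cJ=1)\le\int_0^\infty h_1 .
\end{equation}
About the supports of the $h_k$ we use only that they are bounded.

Let $\mu_k$ be the finite measure with $h_k(o)=\mu_k([o,\infty))$. Put $o_j=\tilde x_{i_j}/(1-\tilde x_{i_j})$, and define
\[
\bar h_k(o)=\int_{[o,\infty)}(1+v)\,\mu_k(dv)\ge h_k(o),
\qquad V_k=\sum_{j\le k}\bar h_k(o_j)\quad\text{on }\{K\ge k\}.
\]
If $\phi_\cJ=1$, then $K\ge1$ and $V_K\ge1$.

Fix $k$ and work on $\{K\ge k\}$. For $j\le k$ and $v\ge0$, let
\[
\Lambda_j(v)=(1+v)\,G_{k,j}\Big(\frac v{1+v}\Big).
\]
These functions are continuous and nondecreasing, and they vanish at zero. By Fubini's theorem, for every $l$,
\[
\mE\{\bar h_l(o_j)\mid\mathcal F_k\}=\int\Lambda_j\,d\mu_l=\int h_l\,d\Lambda_j .
\]
By Lemma \ref{lem-entry}(a), $\Lambda_k(v)\le v$. Also $\Lambda_k$ is convex, being the restriction to a line of the convex perspective function $(y,s)\mapsto sG_{k,k}(y/s)$. By Lemma \ref{lem-entry}(b), $\Lambda_j-\Lambda_k$ is nondecreasing.

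For $k=1$ we get $\mE(V_1\mid\mathcal F_1)\le\int v\,\mu_1(dv)=\int h_1$. For $k\ge2$,
\[
\mE(V_k-V_{k-1}\mid\mathcal F_k)=\int\{kh_k-(k-1)h_{k-1}\}\,d\Lambda_k+\sum_{j<k}\int(h_k-h_{k-1})\,d(\Lambda_j-\Lambda_k).
\]
The right derivative of $\Lambda_k$ is nonnegative and nondecreasing, so it is a positive mixture of indicators of half-lines $[v,\infty)$. The first integral is therefore nonpositive by (C2). The others are nonpositive by (C1). Telescoping as in \eqref{eq-telescope} gives $\mE(V_K;K\ge1)\le\int h_1$, and Markov's inequality gives \eqref{eq-h1}. With \eqref{eq-superset}, this proves the first statement.

For the second, put $h_k^*(v)=h_k((1-\alpha)v)$. This family satisfies (C1) and (C2), and $\int h_1^*\le\alpha/(1-\alpha)$. Moreover $h_k(x)\le h_k^*(x/(1-x))$: for $x\le\alpha$ we have $(1-\alpha)x/(1-x)\le x$, and for $x>\alpha$ the left side is zero. Now apply \eqref{eq-h1} to the $h_k^*$. Finally, shrinking the rejection regions can only decrease $\ell_\alpha$.
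\end{proof}

\subsection{Proof of Proposition \ref{prop-examples}}
\begin{proof}
In both families the numerator is nonincreasing in $k$ and the denominator is nondecreasing, which gives (C1). For the first family, $k\int_v^\infty h_k=\{\alpha-kv/(r\wedge k)\}_+$ is nonincreasing in $k$, which is (C2).

For the second, put $\delta_k=\alpha/(kc_k)$ and $C_k(v)=k\int_0^vh_k$. The function $C_k$ is concave and nondecreasing, and it is linear between consecutive multiples of $\delta_k$. It equals $\alpha c_j/c_k$ at $j\delta_k$ for $1\le j\le k$, and it equals $\alpha$ beyond $k\delta_k$. So (C2) says that $C_{k+1}\ge C_k$. By the concavity of $C_{k+1}$, it is enough to check this at the points $j\delta_k$ with $1\le j\le k$.

We have $\delta_k=(1+\eta)\delta_{k+1}$ with $\eta=(c_k+1)/(kc_k)$. Hence
\[
C_{k+1}(j\delta_k)\ge\frac\alpha{c_{k+1}}\Big\{c_j+\frac{\min(1,j\eta)}{j+1}\Big\}.
\]
Both $1/(j+1)$ and $j\eta/(j+1)$ are at least $c_j/\{(k+1)c_k\}$. The first bound holds since $j\le k$, and the second since $j(c_k+1)\ge(j+1)c_j$. The expression in braces is therefore at least $c_jc_{k+1}/c_k$, and $C_{k+1}(j\delta_k)\ge\alpha c_j/c_k$.
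\end{proof}

\subsection{Proof of Proposition \ref{prop-simes}}
\begin{proof}
The case $n=1$, $\theta=0$ gives $\varepsilon(\alpha)\ge\alpha$, and the last claim follows from $f\ge f_{\rm Simes}$. Put $a=\alpha/2=\bPhi(z)$ and rescale to unit variances. By symmetry, it suffices to show that the event $E$ that $\ell^+_\alpha(\cI)>n^+(\cI)$ for some $\cI$ has probability at most $(1+o(1))a$, uniformly.

Let $\mathcal N=\{i:\theta_i\le0\}$, $\cV=\{i\in\mathcal N:T_i>-z\}$ and $M=|\cV|$. For $\kappa>0$, let $R_\kappa$ be the largest integer $r\ge0$ such that at least $r$ indices $i\in\mathcal N$ have $p_i\le a\min(1,r/\kappa)$. Since $\theta_i>0$ on $\cS^-\setminus\cV$, the event $E$ implies $\phi_\cV=1$. A member of $\cV$ with $x_i\le\alpha$ has $T_i\ge z$ and $x_i=2p_i$. So $E$ implies that $M\ge1$ and that $R_\kappa\ge1$ for every $\kappa\le M$.

Put $\pi(t)=\bPhi(z-t)/\bPhi(-z-t)$, an increasing function of $t$. We claim that, for $D=\{M<\lambda\}$ and any $\kappa,\lambda>0$,
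\begin{equation}\label{eq-prds}
\mP(R_\kappa\ge1,\ D)\le\frac1\kappa\,\mE\Big[\one_D\sum_{i\in\cV}\pi(\theta_i)\Big].
\end{equation}
The argument adapts that of \citet{BY}. Let $Q_i=\{p_i\le a\min(1,R_\kappa/\kappa)\}$. Exactly $R_\kappa$ of the events $Q_i$, $i\in\mathcal N$, occur. So the left side of \eqref{eq-prds} equals $\sum_{i\in\mathcal N}\mE(\one_D/R_\kappa;Q_i)$.

Fix $i$ and condition on $(T_j-\Sigma_{ji}T_i)_{j\in[n]}$, which is independent of $T_i$. All the statistics are then nondecreasing functions of $T_i$. So $R_\kappa$ is nondecreasing and $\one_D$ is nonincreasing in $T_i$. The event $Q_i$ is an upper half-line with endpoint $u\ge z$, on which $R_\kappa\ge\kappa\bPhi(u)/a$. Under this conditioning, the $i$th term is at most
\[
\frac{a\,\bPhi(u-\theta_i)}{\kappa\,\bPhi(u)}\,\mP(D\mid T_i\ge u)
\le\frac{\bPhi(z-\theta_i)}\kappa\,\mP(D\mid T_i>-z)
=\frac{\pi(\theta_i)}\kappa\,\mP(D,\ i\in\cV).
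\]
Here we used that $\bPhi(u-\theta_i)/\bPhi(u)$ is nonincreasing in $u$ when $\theta_i\le0$. Averaging and summing over $i$ proves \eqref{eq-prds}.

Now fix $\beta>1$. Let $\mathcal A=\{i:-1\le\theta_i\le0\}$ and $\kappa_l=\beta^l(1-1/\beta)\max(1,|\mathcal A|)$ for $l\in\mathbb Z$. Apply \eqref{eq-prds} with $\kappa=\kappa_l$ and $\lambda=\kappa_{l+1}$, and sum over $l$:
\[
\mP(E)\le\mE\Big[w(M)\sum_{i\in\cV}\pi(\theta_i);\ M\ge1\Big],
\qquad w(M)=\sum_{l:\,\kappa_{l+1}>M}\frac1{\kappa_l}.
\]
We always have $w(M)\le\beta^2/\{(\beta-1)M\}$, and $w(M)\le\beta/\{(\beta-1)\kappa_0\}$ when $M\ge\kappa_0$. If $\mathcal A\ne\emptyset$ and $M<\kappa_0$, then more than $|\mathcal A|/\beta$ members of $\mathcal A$ have $T_i\le-z$. By Markov's inequality this has probability at most $\beta\,\bPhi(z-1)$. Treating the indices inside and outside $\mathcal A$ separately, we obtain
\[
\mP(E)\le\pi(0)\Big\{\frac{\beta^2}{(\beta-1)^2}+\frac{\beta^3}{\beta-1}\bPhi(z-1)\Big\}+\frac{\beta^2}{\beta-1}\,\pi(-1).
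\]
The right side does not depend on $n$, $\theta$ or $\Sigma$. As $\alpha\to0$, $\pi(0)=a/(1-a)\sim a$, $\bPhi(z-1)\to0$ and $\pi(-1)=o(a)$. Letting $\alpha\to0$ and then $\beta\to\infty$ completes the proof.
\end{proof}

\end{document}
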